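\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}[theorem]{Open Problem}

\newcommand{\gf}{\mathrm{GF}}
\newcommand{\ai}{\mathrm{AI}}
\newcommand{\ann}{\mathrm{Ann}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\title{The Least Number of Variables of a Boolean Function with Prescribed
Resiliency and Algebraic Immunity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Resiliency and algebraic immunity are the two main design criteria for the
predicate of Goldreich's pseudorandom generator. Applebaum and Lovett asked for
the least number $n(k,e)$ of variables of a $k$-resilient Boolean function with
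algebraic immunity at least $e$. For $e\ge2$ it is known to lie between
$\max\{k+e+1,\,2e-1\}$ and $k+2e-1$. In this paper it is proved that
$n(k,e)=k+e+1$ whenever $k\ge e+Ce^{12/13}$, where $C$ is an absolute constant,
and that $n(k,e)=2e+O(e^{12/13})$ for all smaller $k$. In particular, the
resiliency and the algebraic immunity of a function of $n$ variables can both be
$n/2-o(n)$, whereas the XOR-MAJ functions reach only about $n/3$. The functions
come from a general construction of decision trees whose algebraic immunity
equals their depth. Its analysis uses a partition of a finite field into sets
without low-degree annihilators.
\end{abstract}

\section{Introduction}

In the generator that originates in the work of Goldreich \cite{Gol}, each
output bit is the value of a fixed Boolean function, the predicate, at a few bits
of the seed. The number of variables of the predicate is the locality of the
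generator, and one wants it to be small. Applebaum and Lovett \cite{AL} showed
that the predicate needs high resiliency to withstand linear attacks, and high
algebraic immunity (rational degree, in their terminology) to withstand algebraic
attacks. They asked for the least number $n(k,e)$ of variables of a $k$-resilient
function with algebraic immunity at least $e$. For $k\ge0$ and $e\ge2$ one has
\begin{equation}\label{eq:known}
\max\{k+e+1,\;2e-1\}\ \le\ n(k,e)\ \le\ k+2e-1 .
\end{equation}
The lower bounds come from Siegenthaler \cite{Sie} and from Courtois and Meier
\cite{CM}. The upper bound comes from the XOR-MAJ predicates of \cite{AL}: add
$k$ variables to the majority of $2e-1$ further variables.

The gap in \eqref{eq:known} has been approached from several sides. Dalai, Maitra
and Sarkar \cite{DMS} and Carlet and Feng \cite{CF} constructed functions with
optimal algebraic immunity. Later infinite families of this kind reach resiliency
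order one; see the account in \cite{Sar}. Dupin, M\'eaux and Rossi \cite{DMR}
made the closest study of the question. They showed that the trade-offs permitted
by the two lower bounds would follow from the conjectured existence of functions
that meet both bounds at once. They found optimal functions by computer in up to
$12$ variables, and proved that XOR-MAJ and other known families fall short.
Recently Sarkar \cite{Sar} obtained trade-offs that also control the
nonlinearity. As far as we know, for $k=\Theta(e)$ no upper bound better than
$k+2e-O(1)$ has been proved.

The purpose of this paper is to answer the question of Applebaum and Lovett,
exactly once $k$ is slightly larger than $e$, and asymptotically for all $k$. We
prove that there is an absolute constant $C$ such that, for all $e\ge2$,
\[
n(k,e)=
\begin{cases}
k+e+1, & \text{if } k\ge e+Ce^{12/13},\\
2e+O(e^{12/13}), & \text{otherwise}
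\end{cases}
\]
(Theorem~\ref{thm:main}). For large $e$ the first case contains the range
$k\approx2e$ that is relevant to Goldreich's generator \cite{DMR}. There the
number of variables falls from about $4e$ to its optimal value, about $3e$.

Our starting point is an idea from the work of Chen, Ding, Mesnager and Tang
\cite{CDMT} on minimal codes. Building on \cite{CF}, they cut $\gf(2^m)^*$ into
runs of consecutive powers of a primitive element, and exploit the fact that a
nonzero function of low degree survives on \emph{every} run. We apply this to the
coefficients of a would-be annihilator. We concatenate $2^m$ randomly transformed
copies of one function, indexed by $\gf(2^m)$, and show that every run halves the
expected dimension of a space of unwanted polynomials. As a result, reading $m$
new variables can raise the algebraic immunity by the full amount $m$. For the
majority function the gain is only $m/2$.

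Section~\ref{sec:back} fixes notation and reduces the problem to one about
decision trees. Section~\ref{sec:general} gives the general construction.
Section~\ref{sec:res} supplies a function to start from, iterates the
construction and deduces the bounds on $n(k,e)$. Section~\ref{sec:end} contains
some closing comments.

\section{Background}\label{sec:back}

We write $\binom{N}{\le j}=\sum_{l=0}^{j}\binom Nl$. The letter $e$ always
denotes an integer, and the exponential function is written $\exp$.

\subsection{Boolean functions and algebraic immunity}

For a finite set $X$, let $\B_X$ be the ring of Boolean functions in the
variables $x_i$, $i\in X$. Each $P\in\B_X$ is in a unique way a sum of distinct
monomials $x_T=\prod_{i\in T}x_i$. Let $\B_X^{\le j}$ and $\B_X^{<j}$ be the
spaces of functions of degree at most $j$ and less than $j$. The weight $\wt(P)$
is the number of points at which $P=1$.

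We call $T$ a \emph{leading set} of $P\neq0$ if $x_T$ occurs in $P$ and
$|T|=\deg P$. A function may have many leading sets. If $T$ is one of them, then
$P$ sums to $1$ over every subcube obtained by fixing the variables outside $T$,
because each of its other monomials misses a variable of $T$.

For $g\in\B_X$ and $c\in\gf(2)$, let $\ann_c(g)$ be the space of functions that
vanish on $g^{-1}(c)$. By an \emph{annihilator of $g$} we mean a nonzero element
of $\ann_0(g)\cup\ann_1(g)$. The \emph{algebraic immunity} $\ai(g)$ is the least
degree of an annihilator. We keep track of two finer invariants.
\begin{itemize}
\item $\rho_J(g)$ is the maximum, over $0\le l\le J$, of the proportion of
$l$-subsets of $X$ that are a leading set of some annihilator of $g$.
\item $\F_{h,s}(g)$ is the family of $h$-subsets of $X$ contained in some $T$
such that $x_T$ occurs in an annihilator of $g$ of degree at most $h+s$.
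\end{itemize}

Let $G_X$ be the group of automorphisms $\sigma$ of $\B_X$ of the form
$x_i\mapsto x_{\pi(i)}+a_i$, where $\pi$ is a permutation of $X$ and
$a_i\in\gf(2)$. Then $\sigma x_T$ equals $x_{\pi(T)}$ plus monomials indexed by
proper subsets of $\pi(T)$. Hence $\sigma$ preserves degrees and moves leading
sets by $\pi$. Moreover $\ann_c(\sigma g)=\sigma\ann_c(g)$ and
$\F_{h,s}(\sigma g)=\pi\F_{h,s}(g)$.

\subsection{Resilient functions and decision trees}

A function $f$ of $n$ variables is \emph{$k$-resilient} if
$\sum_x(-1)^{f(x)+a\cdot x}=0$ for all $a\in\gf(2)^n$ with at most $k$ nonzero
entries. If such a function has $\ai(f)\ge2$, then
$\ai(f)\le\deg f\le n-k-1$ by \cite{Sie}. Every function of $n$ variables has
$\ai(f)\le\lceil n/2\rceil$ by \cite{CM}. These facts give the lower bound in
\eqref{eq:known}.

A \emph{decision tree of depth $h$} evaluates a function by reading at most $h$
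variables, each chosen according to the values read before. The inputs that reach
a given leaf form a subcube, whose indicator is an annihilator of degree at most
$h$. We call $g$ \emph{$h$-tight} if it has a decision tree of depth $h$ and
$\ai(g)=h$. This property is preserved by $G_X$. It is also preserved by adding
unused variables, since these can be fixed so that a given annihilator stays
nonzero.

The next lemma rests on the standard fact that adding the parity function turns
low real degree into high resiliency (see \cite[Chapter 6]{OD}).

\begin{lemma}\label{lem:parity}
If $g(x_1,\dots,x_{k+e})$ is $e$-tight, then $f=x_0+x_1+\dots+x_{k+e}+g$ is
$k$-resilient and $\ai(f)\ge e$.
\end{lemma}

\begin{proof}
Let $a$ have at most $k$ nonzero entries. On the subcube of a leaf, $g$ is
constant and at least $k+1$ of the variables $x_0,\dots,x_{k+e}$ are free. One of
them has $a_i=0$, so $f(x)+a\cdot x$ is balanced on that subcube. Thus $f$ is
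$k$-resilient.

An invertible linear substitution turns $f$ into $x_0+g$. An annihilator of
$x_0+g$ stays nonzero for some value of $x_0$, and this restriction is an
annihilator of $g$.
\end{proof}

\subsection{Reed--Muller codes}

Identify $\gf(2)^m$ linearly with $\gf(2^m)$, and fix a primitive element
$\alpha$. The functions of degree at most $r$ form the Reed--Muller code of order
$r$. Its minimum distance is $2^{m-r}$ \cite[Chapter 13]{MS}, that is,
\begin{equation}\label{eq:rm}
\wt(P)\ge2^{m-\deg P}\qquad\text{for every nonzero $P$ in $m$ variables.}
\end{equation}
The following lemma is from \cite[Section 3]{CDMT}; see also \cite{CF}. We recall
the short argument.

\begin{lemma}\label{lem:run}
Let $0\le r<m$. No nonzero Boolean function of degree at most $r$ on $\gf(2^m)$
vanishes at $\binom m{\le r}$ consecutive powers of $\alpha$.
\end{lemma}

\begin{proof}
By \eqref{eq:rm}, evaluation at $\alpha^0,\dots,\alpha^{2^m-2}$ is injective on
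the functions of degree at most $r$. Its image is a cyclic code of dimension
$\kappa=\binom m{\le r}$, whose generator polynomial has degree $2^m-1-\kappa$. A
codeword with $\kappa$ consecutive zeros has a cyclic shift of smaller degree,
and so it is zero.
\end{proof}

\section{Tight functions from sets without low-degree annihilators}
\label{sec:general}

This section shows how to turn an $h$-tight function into an $(h+m)$-tight
function with only $m$ more variables.

Throughout, $X$ and $Y$ are disjoint sets with $|X|=N\ge6$ and $|Y|=m$, and
$N'=N+m$. We write $P\in\B_{Y\cup X}$ as
\[
P(y,x)=\sum_{u\subseteq X}P_u(y)\,x_u ,\qquad P_u\in\B_Y .
\]
Let $\deg_XP$ be the largest $|u|$ with $P_u\ne0$, and put $\deg_X0=-\infty$. For
$b\in\gf(2)^Y=\gf(2^m)$, let $P|_b=P(b,\cdot)\in\B_X$. For a subspace $U$, let
$U|_b=\{P|_b:P\in U\}$.

We first measure how much of a given space lies outside a random copy of a space
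with few leading sets.

\begin{lemma}\label{lem:rank}
Let $1\le J\le i\le N$. Let $W$ be a subspace of $\B_X$ such that at most half of
the $J$-subsets of $X$ are leading sets of elements of $W$. Put $K=W+\B_X^{<J}$,
and for a subspace $V$ of $\B_X$ put
\[
r(V)=\E_\sigma\dim\big((V+\sigma K)/\sigma K\big),
\]
where $\sigma$ is uniform in $G_X$. Then every subspace $V$ of $\B_X^{\le i}$
satisfies
\[
r(V)\ \ge\ \eta_i\dim\big((V+\B_X^{<J})/\B_X^{<J}\big),
\qquad\text{where}\quad
\eta_i=\frac{\binom NJ}{2\sum_{l=J}^{i}\binom Nl}.
\]
\end{lemma}

\begin{proof}
Adding $\B_X^{<J}$ to $V$ changes neither side. So we must show that
$\varphi(V)=r(V)-\eta_i\dim(V/\B_X^{<J})$ is nonnegative on the subspaces between
$\B_X^{<J}$ and $\B_X^{\le i}$. We use the usual symmetrization for submodular
functions. The function $\varphi$ is $G_X$-invariant, and
\[
\varphi(V+V')+\varphi(V\cap V')\le\varphi(V)+\varphi(V').
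\]
Hence the sum of all its minimizers is a $G_X$-invariant minimizer. We may
therefore assume that $V$ is $G_X$-invariant. Then $r(V)=\dim\big(V/(V\cap K)\big)$.

Let $V_l$ be the space of the degree-$l$ homogeneous parts of the elements of
$V\cap\B_X^{\le l}$. Since $\dim(V/\B_X^{<J})=\sum_{l=J}^i\dim V_l$, it suffices
to prove that
\begin{equation}\label{eq:two}
r(V)\ge\tfrac12\dim V_J
\qquad\text{and}\qquad
\frac{\dim V_l}{\binom Nl}\le\frac{\dim V_{l-1}}{\binom N{l-1}}
\quad(J<l\le i).
\end{equation}

Let $\mathcal M$ be the family of $J$-sets that are leading sets of elements of
$W$. The degree-$J$ part of an element of $K\cap\B_X^{\le J}$ involves only sets
of $\mathcal M$. So $r(V)$ is at least the rank of the projection of $V_J$ to the
coordinates outside $\mathcal M$. Choose a family $\mathcal I$ of $\dim V_J$
coordinates onto which $V_J$ projects bijectively. Since $V_J$ is invariant under
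permutations of $X$, every $\pi\mathcal I$ has the same property. The average of
$|\pi\mathcal I\setminus\mathcal M|$ over $\pi$ is at least $|\mathcal I|/2$. This
gives the first inequality in \eqref{eq:two}.

For the second, take $X=\{1,\dots,N\}$ and order the sets $T$ by
$\sum_{j\in T}2^j$. Let $\Lambda_l$ consist of the sets that index the largest
monomial of some nonzero element of $V_l$. Then $|\Lambda_l|=\dim V_l$. Suppose
that $T\in\Lambda_l$ comes from $P=\sum_Sa_Sx_S\in V\cap\B_X^{\le l}$, and let
$j\in T$. Adding to $P$ its image under $x_j\mapsto x_j+1$ shows that
$\sum_{S\ni j}a_Sx_{S\setminus\{j\}}$ lies in $V\cap\B_X^{\le l-1}$. Its largest
monomial of degree $l-1$ is $x_{T\setminus\{j\}}$, so
$T\setminus\{j\}\in\Lambda_{l-1}$. Counting the pairs $(T,j)$ yields
$l|\Lambda_l|\le(N-l+1)|\Lambda_{l-1}|$, as required.
\end{proof}

We now combine Lemma~\ref{lem:rank} with the partition of the field into runs.

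\begin{proposition}\label{prop:drop}
Let $1\le J\le J'\le\min\{N,J+m-1\}$, let $W$ be as in Lemma~\ref{lem:rank}, and
suppose that
\begin{equation}\label{eq:count}
2^m\binom NJ>10N'^{\,2}\binom{N'}{\le J'} .
\end{equation}
Choose $\sigma_b\in G_X$ uniformly and independently for $b\in\gf(2^m)$. Then,
with probability at least $15/16$, every $P\in\B_{Y\cup X}^{\le J'}$ with
$P|_b\in\sigma_bW$ for all $b$ satisfies $\deg_XP<J$.
\end{proposition}

\begin{proof}
Let $K$, $r$ and $\eta_i$ be as in Lemma~\ref{lem:rank}. Put
$Q=\binom{N'}{\le J'}/\binom NJ\ge1$ and $\ell=\lceil4mQ\rceil$. By
\eqref{eq:count},
\begin{equation}\label{eq:room}
(N'+4)\ell\le2N'\cdot5mQ<2^m .
\end{equation}
Let $L=\B_{Y\cup X}^{\le J'}$ and $L_i=\{P\in L:\deg_XP\le i\}$. For a subspace
$U$ with $L_{J-1}\subseteq U\subseteq L$, put $d(U)=\dim(U/L_{J-1})$. We claim
that, for every such $U$ and every run $I$ of $\ell$ consecutive powers of
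$\alpha$,
\begin{equation}\label{eq:run}
\sum_{b\in I}r(U|_b)\ \ge\ d(U).
\end{equation}

The numbers $d_i=\dim\big((U\cap L_i)/(U\cap L_{i-1})\big)$, $J\le i\le J'$, add
up to $d(U)$. There are at most $m$ of them, so we can fix $i$ with
$d_i\ge d(U)/m$. Let $\kappa=\binom m{\le J'-i}$. Counting monomials of $L$ gives
$\kappa\sum_{l=J}^i\binom Nl\le\binom{N'}{\le J'}$. Hence $\kappa\le Q\le\ell$ and
$\eta_i/\kappa\ge1/(2Q)$.

Let $\psi_b$ send $P\in U\cap L_i$ to the degree-$i$ part of $P|_b$.
Lemma~\ref{lem:rank} gives
\[
r(U|_b)\ge r\big((U\cap L_i)|_b\big)\ge\eta_i\operatorname{rank}\psi_b .
\]
If $P\in U\cap L_i$ and $|u|=i$, then $\deg P_u\le J'-i<m$. By
Lemma~\ref{lem:run}, the maps $\psi_b$ with $b$ in a run of length $\kappa$ have
common kernel $U\cap L_{i-1}$. Their ranks therefore add up to at least $d_i$. The
run $I$ contains at least $\ell/(2\kappa)$ disjoint runs of length $\kappa$. Thus
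the left side of \eqref{eq:run} is at least
$\ell\eta_id_i/(2\kappa)\ge\ell d_i/(4Q)\ge d(U)$, which proves the claim.

Now reveal $\sigma_{\alpha^0},\sigma_{\alpha^1},\dots$ in turn. For
$0\le t\le2^m-1$, let
\[
U_t=\{P\in L:\ P|_{\alpha^j}\in\sigma_{\alpha^j}K\text{ for }0\le j<t\}.
\]
These spaces decrease, and all contain $L_{J-1}$. With $b=\alpha^t$, the quotient
$U_t/U_{t+1}$ is isomorphic to $(U_t|_b+\sigma_bK)/\sigma_bK$, and $\sigma_b$ is
independent of $U_t$. Hence
$\E\,d(U_t)-\E\,d(U_{t+1})=\E\,r(U_t|_{\alpha^t})$. Sum this over a run. As $r$ is
monotone and \eqref{eq:run} holds for every $U$, we get
\[
\E\,d(U_t)-\E\,d(U_{t+\ell})
\ \ge\ \E\sum_{j=t}^{t+\ell-1}r(U_{t+\ell}|_{\alpha^j})
\ \ge\ \E\,d(U_{t+\ell}).
\]
So each run at least halves the expectation. We have $d(U_0)\le2^{N'}$, and by
\eqref{eq:room} there is room for $N'+4$ disjoint runs. After these, the
expectation is at most $1/16$. Hence $U_{(N'+4)\ell}=L_{J-1}$ with probability at
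least $15/16$. Since $W\subseteq K$, the proposition follows.
\end{proof}

Here is the general construction.

\begin{theorem}\label{thm:step}
Let $g\in\B_X$ be $h$-tight. Let $\delta,s,J,J'$ be positive integers with
$2^\delta\ge N$, $\delta\le\min\{m,s\}$ and $J\le J'\le\min\{N,J+m-1\}$. Assume
that
\begin{enumerate}
\item[(a)] inequality \eqref{eq:count} holds;
\item[(b)] $\rho_J(g)\le2^{-m}$;
\item[(c)] $4^m|\F_{h,s}(g)|^2\le\binom Nh$;
\item[(d)] $h+m+s\le J'$.
\end{enumerate}
Then there are $\sigma_b\in G_X$, $b\in\gf(2^m)$, such that the function
$g'(b,x)=(\sigma_bg)(x)$ of $N'$ variables is $(h+m)$-tight and satisfies
\[
\rho_{J'}(g')\le m^\delta(J'/N')^{m-\delta},
\qquad
|\F_{h+m,s-\delta}(g')|\le2^mN'^{\,2s}\,|\F_{h,s}(g)| .
\]
\end{theorem}

\begin{proof}
Choose the $\sigma_b$ uniformly and independently, and put
$\F_b=\F_{h,s}(\sigma_bg)$. Note that $P\in\ann_c(g')$ if and only if
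$P|_b\in\sigma_b\ann_c(g)$ for all $b$. Consider three events.
\begin{enumerate}
\item[(E1)] Every annihilator $P$ of $g'$ with $\deg P\le J'$ has $\deg_XP<J$.
\item[(E2)] For every $u\subseteq X$ with $|u|\le J$, there are fewer than
$2^\delta$ elements $b$ for which $u$ is a leading set of an annihilator of
$\sigma_bg$.
\item[(E3)] The families $\F_b$ are pairwise disjoint.
\end{enumerate}
By (a) and (b), Proposition~\ref{prop:drop} applies to $W=\ann_0(g)$ and to
$W=\ann_1(g)$. So (E1) fails with probability at most $1/8$. By (b), a fixed $u$
violates (E2) with probability at most $\binom{2^m}{\nu}2^{-m\nu}\le1/\nu!$, where
$\nu=2^\delta\ge N$. So (E2) fails with probability at most $2^N/N!<1/8$. By (c),
(E3) fails with probability at most $\binom{2^m}2|\F_{h,s}(g)|^2/\binom Nh\le1/2$.
We can therefore fix the $\sigma_b$ so that all three events hold.

Let $P$ be an annihilator of $g'$ with $\deg P\le J'$. Choose $u$ with $P_u\ne0$
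and $|u|=\deg_XP$. Whenever $P_u(b)=1$, the function $P|_b$ is an annihilator of
$\sigma_bg$ with leading set $u$. In particular $|u|\ge h$. By (E1) and (E2) we
have $\wt(P_u)<2^\delta$, so $\deg P_u\ge m-\delta$ by \eqref{eq:rm}. Since
$\deg P\ge|u|+\deg P_u$, we obtain
\begin{equation}\label{eq:key}
\deg_XP\le\deg P-m+\delta .
\end{equation}
By (d), this applies to all the annihilators considered below.

\emph{Tightness.} Reading $b$ and then evaluating $\sigma_bg$ gives a decision
tree of depth $h+m$ for $g'$. Suppose that $\deg P<h+m$. Then $h\le|u|<h+s$ by
\eqref{eq:key}. Hence any $h$-subset of $u$ lies in $\F_b$ for every $b$ with
$P_u(b)=1$. Now (E3) forces $\wt(P_u)=1$. Thus $\deg P_u=m$ and $\deg P\ge h+m$, a
contradiction.

\emph{The bound on $\rho_{J'}(g')$.} If $T$ is a leading set of $P$, then
$|T\cap Y|\ge\deg P-\deg_XP\ge m-\delta$. The set $Y$ has at most $m^\delta$
subsets of size $m-\delta$. For $l\le J'$, each of them is contained in a
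proportion at most $(J'/N')^{m-\delta}$ of the $l$-subsets of $Y\cup X$.

\emph{The bound on $\F_{h+m,s-\delta}(g')$.} Let $S$ belong to this family. Then
$S\subseteq T$ for some monomial $x_T$ of an annihilator $P$ with
$\deg P\le h+m+s-\delta$. By \eqref{eq:key}, $\deg_XP\le h+s$. Choose $b$ with
$P_{T\cap X}(b)=1$. Then $x_{T\cap X}$ occurs in $P|_b$, which is an annihilator
of $\sigma_bg$ of degree at most $h+s$. Put $j=|Y\setminus S|$. Then
$|S\cap X|=h+j$, so $j\le s$, and every $h$-subset of $S\cap X$ lies in $\F_b$.
Thus $S$ is determined by a member of $\bigcup_b\F_b$, by $j$ further elements of
$X$, and by $j$ omitted elements of $Y$. Since
$\sum_{j=0}^s(Nm)^j\le(Nm+1)^s\le N'^{\,2s}$, the bound follows.
\end{proof}

\section{Resilient functions from tight functions}\label{sec:res}

Theorem~\ref{thm:step} has to be started from a tight function with few leading
sets. That function may use many more variables than its depth, because its depth
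will be small.

Take one variable $x_{t,j}$ for each node $(t,j)$ of the triangle
$0\le t\le h-1$, $0\le j\le h-1-t$. We call $t$ the row and $j$ the position of
the node. For $t\ge1$, its left and right children are $(t-1,j)$ and $(t-1,j+1)$.
Start at the root $(h-1,0)$, and move from $(t,j)$ to the left child if
$x_{t,j}=0$ and to the right child otherwise. On reaching $(0,j)$, output
$x_{0,j}$. This defines a function $\Delta_h$ of $h(h+1)/2$ variables with a
decision tree of depth $h$.

The next proof uses sums over subcubes, as in the usual treatment of the majority
function. The random process in part (iii) is the compact case of the
Domany--Kinzel automaton \cite{DK}; we prove the estimate that we need.

\begin{lemma}\label{lem:base}
Let $h\ge2$, and regard $\Delta_h$ as an element of $\B_X$, where
$|X|=N\ge h(h+1)/2$. Then:
\begin{enumerate}
\item[(i)] $\Delta_h$ is $h$-tight;
\item[(ii)] $|\F_{h,s}(\Delta_h)|\le(3h)^hN^{2s}$ for all $s\ge0$;
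\item[(iii)] $\rho_J(\Delta_h)\le(4h+6)\exp(-\varepsilon^2(h-1)/2)$ whenever
$0<\varepsilon\le1/4$ and $J\le(1/2-\varepsilon)N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $T\subseteq X$, label the nodes as follows. A node of row $0$ has label $1$
if it is in $T$, and label $0$ otherwise. A higher node gets the maximum of the
labels of its children if it is in $T$, and their minimum otherwise. Call $T$
\emph{winning} if the root has label $1$.

Suppose that $T$ is not winning, and let $c\in\gf(2)$. Fix the variables outside
$T$ so that those in row $0$ equal $c$, and so that each higher node outside $T$
with label $0$ points to a child with label $0$. Whatever the values on $T$, the
walk visits only nodes with label $0$ and outputs $c$. Every element of
$\ann_c(\Delta_h)$ vanishes on this subcube, so it cannot have $T$ as a leading
set. Hence \emph{every leading set of an annihilator is winning}.

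(i) Let $T$ be winning. Suppose that row $t$ has $z_t$ nodes with label $1$ and
$\tau_t$ nodes in $T$. All $z_t$ are positive, so at most $z_{t-1}-1$ adjacent
pairs in row $t-1$ have both labels $1$. Thus $z_0=\tau_0$ and
$z_t\le z_{t-1}-1+\tau_t$. Summing gives $1=z_{h-1}\le|T|-(h-1)$, that is,
$|T|\ge h$.

(ii) Let $X_0$ be the set of nodes. Expand an annihilator of degree at most $h+s$
in the variables outside $X_0$. Each nonzero coefficient is again an annihilator,
so it has degree at least $h$. Hence every monomial has at most $s$ variables
outside $X_0$. Therefore
\[
|\F_{h,s}(\Delta_h)|\le\binom{|X_0|}{\le h}(N+1)^s
\le(3|X_0|/h)^hN^{2s}\le(3h)^hN^{2s}.
\]

(iii) Put $p=1/2-\varepsilon$, $q=1-p$ and $H=h-1$. Let $T$ contain each element
of $X$ independently with probability $p$. Supersets of winning sets are winning,
so the proportion of winning $l$-sets does not decrease with $l$. Also
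$\Pr(|T|\ge\lfloor pN\rfloor)\ge1/2$ by \cite{KB}. It is thus enough to prove that
\begin{equation}\label{eq:win}
\Pr(T\text{ is winning})\le(2h+3)\exp(-\varepsilon^2H/2).
\end{equation}

Given the lower rows, the labels in a row are independent. A node whose children
agree copies their label, and any other node gets label $0$ with probability $q$.
The following rule produces the same distribution. Independently link each node
above row $0$ to its left child only, its right child only, or both children, with
probabilities $p$, $p$ and $1-2p$. Give it label $0$ exactly when it is linked to
a child with label $0$. Extend the rows and the random links to all positions
$j\in\mathbb Z$. Descending chains of links from the root still stay inside the
triangle.

Let $w$ be the number of integers $j$ with $|j-H/2|\le\varepsilon H/2$, so that
$\varepsilon H-1\le w\le h$. Call such a $j$ a \emph{seed} if $(0,j)$ has label
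$0$. Let $I_t(j)$ be the set of positions in row $t$ from which a descending chain
of links leads to $(0,j)$. Let $Z_t$ be the union of the $I_t(j)$ over all seeds.
If $0\in Z_H$, then the root has label $0$.

A maximal interval $[a,b]$ of $Z_t$ contributes the possibly empty interval
$[a-\xi,\,b-1+\xi']$ to $Z_{t+1}$. Here $\xi$ indicates that $(t+1,a-1)$ is linked
to its right child, and $\xi'$ that $(t+1,b)$ is linked to its left child. The
contributions are disjoint. The indicators belong to distinct nodes, so they are
independent, with mean $q$. For $\theta=(p/q)^2$ we have $p+q\theta=p/q$, and
hence $\E\,\theta^{\xi+\xi'-1}=1$. It follows that $\E\,\theta^{|Z_t|}$ does not
depend on $t$, and
\[
\Pr(Z_H=\emptyset)\le\E\,\theta^{|Z_0|}=(p/q)^w
\le\exp(-4\varepsilon w)\le3\exp(-4\varepsilon^2H).
\]

For a fixed $j$, the set $I_t(j)$ is an interval that evolves by the same rule. If
it becomes empty, continue with fresh independent indicators. Then $I_H(j)$ is
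either empty or equal to $[j-S,\,j-H+S']$, where $S$ and $S'$ are binomial with
parameters $H$ and $q$. If $|j-H/2|\le\varepsilon H/2$, this interval contains $0$
as soon as $S,S'\ge qH-\varepsilon H/2$. By Hoeffding's inequality, the
probability that $I_H(j)$ is nonempty and misses $0$ is at most
$2\exp(-\varepsilon^2H/2)$. Adding this over the $w$ values of $j$ to the bound on
$\Pr(Z_H=\emptyset)$ proves \eqref{eq:win}.
\end{proof}

Lemmas~\ref{lem:parity} and \ref{lem:base}(i), together with \eqref{eq:known},
already give explicit optimal functions when $k$ is large.

\begin{corollary}\label{cor:explicit}
If $e\ge2$ and $k\ge e(e-1)/2$, then $n(k,e)=k+e+1$.
\end{corollary}

An $e$-tight function has at least $2e-1$ variables. Iterating
Theorem~\ref{thm:step} comes close to this bound.

\begin{theorem}\label{thm:tree}
There is an integer $e_0$ such that, for every $e\ge e_0$, there is an $e$-tight
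function of $2e+\lceil10e^{12/13}\rceil$ variables.
\end{theorem}

\begin{proof}
All inequalities below are asserted for sufficiently large $e$, uniformly in the
index $i$. Put
\[
\varepsilon=e^{-1/13},\quad p=\tfrac12-\varepsilon,\quad
D=e+\lceil10\varepsilon e\rceil,\quad
h_0=\lceil\varepsilon^{-4.2}\rceil,\quad
\delta=\lceil\log_2(3e)\rceil .
\]

\emph{The block sizes.} Let $A_i=\sum_{l=0}^{i-1}(1+\varepsilon)^l$. Let $R$ be
the least integer with $\varepsilon^{-2.1}A_R\ge e-h_0$, and let $a=(e-h_0)/A_R$.
Then $2\le R=O(\varepsilon^{-1}\log e)$. Since $A_R\le3A_{R-1}$, we have
$\varepsilon^{-2.1}/3\le a\le\varepsilon^{-2.1}$. For $0\le i\le R$ define
\[
h_i=h_0+\lfloor aA_i\rfloor,\quad N_i=D+h_i,\quad
J_i=\lfloor pN_i\rfloor,\quad s_i=(R-i)\delta ,
\]
and for $i<R$ let $m_i=h_{i+1}-h_i$. Then $h_R=e$, $N_i\le3e$ and
$s_0=O(\varepsilon^{-1}\log^2e)$. The integer $m_i$ differs by less than $1$ from
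$a(1+\varepsilon)^i=a+\varepsilon aA_i$, and $\varepsilon h_0\ge a+2$. Hence
\begin{equation}\label{eq:m}
\varepsilon^{-2.1}/4\le m_i\le\varepsilon h_i,\qquad
m_0\le\varepsilon^{-2.1}+1,\qquad
m_{i+1}\le(1+\varepsilon)m_i+3 .
\end{equation}

\emph{The induction.} For $0\le i\le R$ we construct an $h_i$-tight function $g_i$
of $N_i$ variables such that
\begin{align}
|\F_{h_i,s_i}(g_i)|&\le(3h_0)^{h_0}\,2^{h_i-h_0}\,(3e)^{2(i+1)s_0},
\label{eq:indF}\\
\rho_{J_i}(g_i)&\le2^{-m_i}\qquad\text{if }i<R.\label{eq:indrho}
\end{align}
The function $g_R$ then proves the theorem.

Take $g_0=\Delta_{h_0}$, which is possible because $h_0^2\le e\le N_0$.
Lemma~\ref{lem:base} gives tightness and \eqref{eq:indF}. It also gives
\eqref{eq:indrho}, since $\varepsilon^2h_0\ge\varepsilon^{-2.2}$ while
$m_0\le\varepsilon^{-2.1}+1$.

Given $g_i$ with $i<R$, we apply Theorem~\ref{thm:step} with
\[
(N,h,m,s,J,J')=(N_i,h_i,m_i,s_i,J_i,J_{i+1}).
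\]
Clearly $2^\delta\ge N$ and $\delta\le\min\{m,s\}$. Also
$J\le J'\le J+pm+1\le J+m-1$ and $J'\le N'/2\le N$. Condition (b) is
\eqref{eq:indrho}. We check the other three.

\emph{Condition (a).} Let $H_2$ be the binary entropy function. We use the
standard bounds $\binom{N'}{\le J'}\le2^{H_2(p)N'}$ and
$\binom NJ\ge2^{H_2(J/N)N}/(N+1)$. The derivative of $H_2$ is at most $2$ on
$[1/4,1/2]$, so $\binom NJ\ge2^{H_2(p)N}/(4N')$. As $1-H_2(p)\ge2\varepsilon^2$,
it suffices to have $2^{2\varepsilon^2m}>40(3e)^3$. This holds because
$\varepsilon^2m\ge\varepsilon^{-0.1}/4$ by \eqref{eq:m}.

\emph{Condition (c).} We have
$(3e)^{2Rs_0}=2^{O(\varepsilon^{-2}\log^4e)}\le2^{h_0}$. So \eqref{eq:indF} gives
$|\F_{h,s}(g_i)|\le(3h_0)^{h_0}2^h$. Since $m\le\varepsilon h$, it suffices to
prove that
\begin{equation}\label{eq:sep}
(3h_0)^{2h_0}\,4^{(1+\varepsilon)t}\le\binom{D+t}{t}
\qquad\text{for all integers } t \text{ with } h_0\le t\le e .
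\end{equation}
The logarithm of the left side is affine in $t$, and that of the right side is
concave. So only the two ends need checking. Since $h_0^3=o(e)$,
\[
\binom{D+h_0}{h_0}\ge(e/h_0)^{h_0}\ge(144h_0^2)^{h_0},
\]
which settles $t=h_0$. At the other end,
\[
\binom{D+e}{e}=\binom{2e}{e}\prod_{l=1}^{D-e}\frac{2e+l}{e+l}
\ge\frac{4^e}{2e+1}\Big(\frac32\Big)^{10\varepsilon e}
\ge\frac{4^e\,2^{5\varepsilon e}}{2e+1}.
\]
This settles $t=e$, because $h_0\log h_0=o(\varepsilon e)$.

\emph{Condition (d).} We have
\[
J_{i+1}-h_{i+1}\ge pD-(1-p)e-1\ge(3\varepsilon-10\varepsilon^2)e-1\ge s_0 .
\]

Theorem~\ref{thm:step} now provides an $h_{i+1}$-tight function $g_{i+1}$ of
$N_{i+1}$ variables that satisfies \eqref{eq:indF}. Finally,
$1/4\le p\le2^{-1-2\varepsilon}$, so
\[
\rho_{J_{i+1}}(g_{i+1})\le m^\delta p^{m-\delta}
\le(4m)^\delta\,2^{-(1+2\varepsilon)m}\le2^{-(1+\varepsilon)m-3}.
\]
The last step holds because $\varepsilon m\ge\varepsilon^{-1.1}/4$ while
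$\delta\log_2(4m)=O(\log^2e)$. If $i+1<R$, then \eqref{eq:m} turns this into
\eqref{eq:indrho} for $g_{i+1}$. The induction is complete.
\end{proof}

We can now answer the question from the introduction.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all $e\ge2$
and $k\ge0$. If $k\ge e+Ce^{12/13}$, then
\[
n(k,e)=k+e+1 .
\]
Otherwise $2e-1\le n(k,e)\le2e+Ce^{12/13}+2$. For $e\ge e_0$ both statements hold
with $C=10$.
\end{theorem}

\begin{proof}
The lower bounds are in \eqref{eq:known}. Let $e\ge e_0$ and
$k\ge e+10e^{12/13}$. Adding unused variables to the function of
Theorem~\ref{thm:tree} gives an $e$-tight function of $k+e$ variables. So
$n(k,e)\le k+e+1$ by Lemma~\ref{lem:parity}. For $e<e_0$, the same bound follows
from Corollary~\ref{cor:explicit} if we take $C=\max\{10,e_0^2\}$. This proves the
first statement. As $n(k,e)$ does not decrease with $k$, the second follows by
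applying the first to $k=\lceil e+Ce^{12/13}\rceil$.
\end{proof}

\begin{corollary}
For every sufficiently large $n$ and every integer $e$ with
$2\le e\le n/2-5n^{12/13}$, there is an $(n-e-1)$-resilient function of $n$
variables with algebraic immunity $e$.
\end{corollary}

\begin{proof}
Put $k=n-e-1\ge e+10n^{12/13}-1$. For large $n$, this is at least
$e+10e^{12/13}$ if $e\ge e_0$, and at least $e+Ce^{12/13}$ if $e<e_0$. Hence
$n(k,e)=n$. By Siegenthaler's bound, the algebraic immunity cannot exceed $e$.
\end{proof}

For example, $n(2e,e)=3e+1$ for all large $e$, whereas XOR-MAJ uses $4e-1$
variables. In the second case of Theorem~\ref{thm:main} the lower-order term
remains undetermined. In particular, we do not prove the conjecture of \cite{DMR}
on functions that meet both lower bounds exactly. The following weaker question is
also open.

\begin{open}
Is $n(e,e)-2e$ bounded?
\end{open}

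\section{Summary and concluding remarks}\label{sec:end}

We have shown that a decision tree of depth $e$ on $(2+o(1))e$ variables can have
algebraic immunity $e$. This determines $n(k,e)$ exactly for $k\ge e+Ce^{12/13}$.
It also gives
\[
n(k,e)=\max\{k+e+1,\;2e-1\}+O(e^{12/13})
\]
uniformly in $k$. Up to this error term, the bounds of Siegenthaler and of
Courtois and Meier are thus the only constraints that link resiliency and
algebraic immunity.

The functions behind Corollary~\ref{cor:explicit} are explicit. Those of
Theorem~\ref{thm:tree} come from random choices, and the threshold $e_0$ given by
the proof is far beyond practical sizes. We have not tried to optimize it or the
exponent $12/13$. An explicit family of $e$-tight functions with $O(e)$ variables
would be of interest. Finally, our results concern only the two design criteria.
They are not a proof of security for the resulting generators.

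\end{document}
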